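\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[algo2e,ruled,vlined]{algorithm2e}

\DeclareMathOperator{\inv}{\sf Inv}
\DeclareMathOperator{\cl}{\sf cl}
\DeclareMathOperator{\mo}{\sf mo}
\newcommand{\spint}{\mathbin{\overline{\cap}}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}

\newtheorem{theorem}{\sffamily Theorem}
\newtheorem{lemma}[theorem]{\sffamily Lemma}
\newtheorem{proposition}[theorem]{\sffamily Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sffamily Definition}
\newtheorem{remark}[theorem]{\sffamily Remark}
\newtheorem{example}[theorem]{\sffamily Example}

\title{Short Proofs for the Persistence of Conley-Morse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dey, Mrozek, and Slechta attach a barcode to a sequence of multivector fields
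by following the Conley-Morse graphs of the fields. We give short,
self-contained proofs of the results behind their construction. The statements
about index pairs follow from one lemma on sets that no path can leave, and the
statements about bars follow from restricting a zigzag module to a shorter time
range. One original statement, that a certain pruning algorithm returns exactly
the maximal bars, fails on a complex with two vertices. We determine what that
algorithm returns, and we replace it by a local test that is always correct.
\end{abstract}

\section{Introduction}

Conley theory \cite{Co78} describes a dynamical system by splitting it into
Morse sets, recording the connections between them, and assigning a homological
index to each. The result is the \emph{Conley-Morse graph}. Forman's
combinatorial vector fields \cite{Fo98} and their extension to multivector
fields \cite{LKMW19,Mr17} carry this description over to finite complexes, where
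it can be computed.

When the field varies, zigzag persistence \cite{zigzag} can record how the
description changes. This was done for Morse sets in \cite{DJKKLM19} and for the
Conley index in \cite{DMS20}. In \cite{DMS21}, Dey, Mrozek, and Slechta treat the
whole Conley-Morse graph. They follow the index along sequences of overlapping
Morse sets, compare consecutive graphs by simplicial maps, remove redundant
bars, and enlarge index pairs to resist noise. Later work tracks an invariant
set by continuation \cite{DLMS22} and builds a different barcode from gentle
algebras \cite{DLS26,DHL26}. To our knowledge, the results of \cite{DMS21} have
not been reproved.

Those results are given in \cite{DMS21} as separate propositions. We collect
them in one theorem, whose terms are defined in the sections that follow. All
references to \cite{DMS21} are to its arXiv version.

\begin{theorem}\label{thm:main}
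Let $N$ be a closed subset of a finite simplicial complex. For $1\le i\le n$,
let $\cM_i$ be a Morse decomposition of an invariant set isolated by $N$ under a
multivector field $\cV_i$, and fix an index pair in $N$ for each Morse set.
\begin{enumerate}
\item[(a)] Every pair in a Conley-Morse filtration is an index pair in $N$, and
\textup{\texttt{FindConleyMorseFiltrations}} lists exactly these filtrations
(Propositions~\ref{prop:inter} and~\ref{prop:list}).
\item[(b)] The Conley-Morse graphs and the relevant Conley-Morse graphs form a
zigzag of simplicial maps (Proposition~\ref{prop:graph}).
\item[(c)] A redundant bar is contained in a bar of each filtration that makes
it redundant. Algorithm~\ref{alg:bars} below returns exactly the maximal bars.
\textup{\texttt{EliminateRedundancies}} returns all of them, and it returns
nothing else if no feasible sequence has two spanning bars of the same dimension
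(Propositions~\ref{prop:red}--\ref{prop:old}).
\item[(d)] Let $(P,E)$ be an index pair in $N$ for $S$, and let $A\subseteq N$
be a union of multivectors with $\mo(A)\subseteq P$. Then $(P\cup A,E)$ is an
index pair in $N$. It is one for $S$ if, in some Morse decomposition of
$\inv(N)$, every Morse set that meets $A$ lies in $S$
(Proposition~\ref{prop:thick}).
\end{enumerate}
\end{theorem}

Part (a) is Theorem~14 and Proposition~17 of \cite{DMS21}, part (b) is
Propositions~24 and~25, and part (d) is Propositions~29 and~30 with two
hypotheses removed. Part (c) is Proposition~27 and a correction of
Proposition~28. The latter claims with no further condition that
\texttt{EliminateRedundancies} returns exactly the maximal bars. \emph{We do not
prove that claim, because it is false} (Example~\ref{ex:two}). Its purpose,
computing the maximal bars for every input, is met by Algorithm~\ref{alg:bars}.

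The proof of Theorem~\ref{thm:main} uses one outside result, the interval
decomposition of zigzag modules. There are two main simplifications. First, to
show that enlarging a pair does not change its invariant set, we follow a single
simplex from the past of a solution. The argument in \cite{DMS21} needs both
limit sets, the strong connectivity of minimal Morse sets, and the isolation of
$S$. Second, we decide whether a bar is maximal by looking one step past each of
its ends, so that no two filtrations have to be compared.

Some ingredients are not new. The splicing in Lemma~\ref{lem:trap} is used for
intersections in \cite[Theorem~9]{DMS20}, and it is observed in
\cite[Section~5]{LKMW19} that an invariant set with an index pair is isolated.
Propositions~\ref{prop:inter}, \ref{prop:graph}, and~\ref{prop:red} condense
arguments from \cite{DMS20,DMS21}.

\section{Preliminaries}

We fix a finite simplicial complex $K$, a closed subset $N$, and a coefficient
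field for homology. The definitions are those of \cite{DMS20,DMS21,LKMW19}.

\subsection{Multivector Fields}

For $A\subseteq K$, the \emph{closure} $\cl(A)$ consists of all faces of
simplices in $A$, and the \emph{mouth} is $\mo(A):=\cl(A)\setminus A$. A
\emph{multivector field} $\cV$ partitions $K$ into \emph{multivectors}, which
are nonempty sets convex in the face order. We write $[\sigma]$ for the
multivector containing $\sigma$ and put
$F_\cV(\sigma):=[\sigma]\cup\cl(\sigma)$, omitting the subscript when the field
is clear. The \emph{intersection field} $\cV\spint\cW$ consists of the nonempty
intersections of a multivector of $\cV$ with one of $\cW$. Directly from the
definitions,
\begin{equation}\label{eq:refine}
F_{\cV\spint\cW}(\sigma)\subseteq F_\cV(\sigma)\cap F_\cW(\sigma).
\end{equation}

A \emph{path} is a finite sequence $\rho$ of simplices with
$\rho(i+1)\in F(\rho(i))$, and a \emph{solution} is such a sequence indexed by
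$\mathbb{Z}$. A multivector $V$ is \emph{regular} if $H_*(\cl(V),\mo(V))=0$. A
solution is \emph{essential} if no tail $\rho(-\infty,i]$ or $\rho[i,\infty)$
lies in a single regular multivector. The simplices that $\rho$ visits at
arbitrarily early times form the set $\alpha(\rho)$, and those it visits at
arbitrarily late times form $\omega(\rho)$. Both are nonempty, since $K$ is
finite.

The set $\inv(A)$ is the union of the essential solutions that lie in $A$. A set
$S$ is \emph{invariant} if $\inv(S)=S$. Every set of the form $\inv(A)$ is
invariant.

\begin{definition}[Isolation]
An invariant set $S\subseteq N$ is \emph{isolated by $N$} if it is a union of
multivectors and contains every path in $N$ whose two ends are in $S$. It is
\emph{isolated} if some closed set isolates it.
\end{definition}

\begin{definition}[Morse Decomposition]
A \emph{Morse decomposition} of an isolated invariant set $S$ is a partially
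ordered family $\cM$ of disjoint, nonempty, isolated invariant subsets of $S$,
called \emph{Morse sets}, with the following property. Each essential solution
$\rho$ in $S$ either lies in one Morse set or has $\alpha(\rho)\subseteq M$ and
$\omega(\rho)\subseteq M'$ for Morse sets $M>M'$. The family is \emph{minimal}
if each $M\in\cM$ has $\{M\}$ as its only Morse decomposition.
\end{definition}

\subsection{Conley Index}

We call $A\subseteq N$ \emph{trapping} if $F(A)\cap N\subseteq A$, that is, if
no path in $N$ leaves $A$. Intersections of trapping sets are trapping. A
trapping set is closed, because $\cl(\sigma)\subseteq F(\sigma)\cap N$ for
$\sigma\in N$.

\begin{definition}[Index Pair in $N$]
Let $S$ be isolated by $N$. Trapping sets $E\subseteq P$ form an \emph{index
pair in $N$} for $S$ if $F(P\setminus E)\subseteq N$ and $S=\inv(P\setminus E)$.
\end{definition}

The homology $H_*(P,E)$ is the \emph{Conley index} of $S$. It does not depend on
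the pair \cite{LKMW19}, although we will not use this. The next lemma shows that
isolation never has to be checked separately.

\begin{lemma}\label{lem:trap}
If $E\subseteq P$ are trapping and $F(P\setminus E)\subseteq N$, then $(P,E)$ is
an index pair in $N$ for $S:=\inv(P\setminus E)$.
\end{lemma}
\begin{proof}
We must show that $N$ isolates $S$. Let $\gamma$ be a path in $N$ with both ends
in $S$. It stays in $P$ because it starts in $P$, and it avoids $E$ because it
ends outside $E$. Each end of $\gamma$ lies on an essential solution in
$P\setminus E$. Attach the past of the first and the future of the second to
$\gamma$. The resulting solution lies in $P\setminus E$, and it is essential
because this depends only on its tails. Hence $\gamma$ lies in $S$. Finally, if
$\sigma\in S$ and $\tau\in[\sigma]$, then $\tau\in F(P\setminus E)\subseteq N$,
so $\sigma,\tau,\sigma$ is such a path. Thus $S$ is a union of multivectors.
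\end{proof}

\begin{proposition}\label{prop:inter}
If $(P_j,E_j)$ is an index pair in $N$ under $\cV_j$ for $j=1,2$, then
$(P_1\cap P_2,E_1\cap E_2)$ is an index pair in $N$ under $\cV_1\spint\cV_2$.
\end{proposition}
\begin{proof}
By \eqref{eq:refine}, all four sets are trapping under $\cV_1\spint\cV_2$, and
therefore so are the two intersections. A simplex of
$(P_1\cap P_2)\setminus(E_1\cap E_2)$ lies in some $P_j\setminus E_j$, so its
image lies in $N$ by \eqref{eq:refine}. Apply Lemma~\ref{lem:trap}.
\end{proof}

\subsection{Conley-Morse Graph}

Let $\cM$ be a Morse decomposition of a set isolated by $N$. A \emph{connection}
is a path in $N$ from one Morse set to another that meets no third Morse set.
(This is the sense in which \cite{DMS21} uses the word. Our proof is unchanged
if the last requirement is dropped.) The \emph{Conley-Morse graph} has vertex
set $\cM$, with an edge $M\to M'$ when there is a connection from $M$ to $M'$.
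Each vertex is annotated with the Poincar\'e polynomial of its Conley index.

\section{Conley-Morse Filtrations}

We now fix data as in Theorem~\ref{thm:main}. Form a directed graph $\Gamma$
whose vertices on level $i$ are the members of $\cM_i$. Draw an arc from
$M\in\cM_i$ to $M'\in\cM_{i+1}$ when their index pairs satisfy
$(P\setminus E)\cap(P'\setminus E')\neq\emptyset$.

\begin{definition}[Feasible and Maximal Sequences]
A \emph{feasible sequence} is a directed walk $w=(M_a,\ldots,M_b)$ in $\Gamma$,
where $M_i\in\cM_i$ and $a\le b$. Its \emph{time range} is $[a,b]$. It is
\emph{maximal} if it runs from a source of $\Gamma$ to a sink.
\end{definition}

The index pairs $(P_i,E_i)$ of the terms of $w$ give the zigzag filtration
\[
(P_a,E_a)\supseteq(P_a\cap P_{a+1},E_a\cap E_{a+1})\subseteq(P_{a+1},E_{a+1})
\supseteq\cdots\subseteq(P_b,E_b),
\]
which consists of index pairs in $N$ by Proposition~\ref{prop:inter}. When $w$
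is maximal, this is a \emph{Conley-Morse filtration}. Since
$M_i=\inv(P_i\setminus E_i)$, we may identify a sequence with its filtration.

The procedure \texttt{FindConleyMorseFiltrations} \cite[Algorithm~1]{DMS21}
starts with $L_0=\emptyset$ and works in rounds $i=1,\ldots,n$. In round $i$ it
puts into $L_i$ every feasible sequence obtained by appending a member of
$\cM_i$ to a member of $L_{i-1}$. It then adds the one-term sequence $(M)$ for
each $M\in\cM_i$ that was not appended to anything. It returns the sequences
that were never extended.

\begin{proposition}\label{prop:list}
The procedure returns exactly the Conley-Morse filtrations.
\end{proposition}
\begin{proof}
By induction, $L_i$ is the set of walks from a source to level $i$. Indeed,
following arcs backward shows that every vertex on level $i-1$ ends such a walk,
so the vertices not appended in round $i$ are exactly the sources on level $i$.
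A member of $L_i$ is never extended if and only if it ends at a sink.
\end{proof}

\begin{remark}
Feasibility is motivated in \cite{DMS21} by the observation that nothing
persists between two pairs not joined by an arc. To verify this, put
$X=E\cap P'$ and $Y=P\cap E'$. With no arc we have $P\cap P'=X\cup Y$ and
$E\cap E'=X\cap Y$, so the homology of the intersection pair is
$H_*(X,X\cap Y)\oplus H_*(Y,X\cap Y)$. The first summand maps to zero in
$H_*(P,E)$ and the second maps to zero in $H_*(P',E')$. The three-term zigzag
module thus splits into two summands, each of which vanishes at one end.
\end{remark}

\section{Graph Filtrations}

Let $G_i$ be the Conley-Morse graph of $\cM_i$. It suffices to compare $G_1$
with $G_2$. Following \cite{DMS21}, let $\cM_{1,2}$ be the minimal Morse
decomposition of $\inv(N)$ under $\cV_1\spint\cV_2$. We only use that its
members are nonempty subsets of $N$.

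\begin{definition}[Relevant Conley-Morse Graph]
A set $M\in\cM_{1,2}$ is \emph{relevant} if, for $j=1,2$, it lies in a member
$\iota_j(M)$ of $\cM_j$. This member is then unique. A connection under
$\cV_1\spint\cV_2$ between relevant sets $M$ and $M'$ is \emph{relevant} if, for
$j=1,2$, it meets no member of $\cM_j$ other than $\iota_j(M)$ and
$\iota_j(M')$. The graph $G_{1,2}$ has the relevant sets as vertices, with an
edge $M\to M'$ when there is a relevant connection from $M$ to $M'$.
\end{definition}

\begin{proposition}\label{prop:graph}
If $M\to M'$ is an edge of $G_{1,2}$ and $j\in\{1,2\}$, then either
$\iota_j(M)=\iota_j(M')$ or $\iota_j(M)\to\iota_j(M')$ is an edge of $G_j$.
Hence, after forgetting directions,
\[
G_1\leftarrow G_{1,2}\rightarrow G_2\leftarrow\cdots\leftarrow G_{n-1,n}
\rightarrow G_n
\]
is a zigzag of simplicial maps.
\end{proposition}
\begin{proof}
By \eqref{eq:refine}, a relevant connection from $M$ to $M'$ is a path in $N$
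under $\cV_j$. It runs from $\iota_j(M)$ to $\iota_j(M')$ and meets no other
member of $\cM_j$, so it is a connection whenever these two sets differ.
\end{proof}

\section{Barcodes for Conley-Morse Graphs}

Fix a dimension $k$. In the filtration of a feasible sequence $w$, place the
$i$th pair at time $i$ and the following intersection on the open interval
$(i,i+1)$. Applying $H_k$ gives a zigzag module. By the theorems of Gabriel and
Krull--Remak--Schmidt, it is a direct sum of interval modules, and the multiset
of intervals is unique \cite[Section~2]{zigzag}. These intervals are the
\emph{bars} of $w$. Their endpoints are integers, and each end may be open or
closed.

We say that $w$ \emph{passes through} $u$ if $u$ is a block of consecutive terms
of $w$, on the same levels. Restricting an interval decomposition gives an
interval decomposition, so we have the following principle
\cite[Proposition~2.12 and the remark after it]{zigzag}.
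\begin{quote}
\textbf{Restriction.} If $w$ passes through $u$ and $u$ has time range $[a,b]$,
then the bars of $u$, with multiplicity, are the nonempty sets $J\cap[a,b]$,
where $J$ runs over the bars of $w$.
\end{quote}

\begin{definition}[Labelled, Redundant, and Maximal Bars]
Let $I$ be a bar of a maximal sequence $w$. Its \emph{label} is the block $u$ of
$w$ whose time range is the closure of $I$, and $(u,I)$ is a \emph{labelled
bar}. The bar is \emph{redundant} if another maximal sequence passes through
$u$. We write $(u,I)\le(v,J)$ if $v$ passes through $u$ and $I\subseteq J$. The
\emph{maximal bars} are the maximal elements of this order.
\end{definition}

The label makes explicit the requirement, taken in \cite{DMS21} from the
definition of redundancy, that bars are compared only where their filtrations
agree. The barcode of the sequence $G_1,\ldots,G_n$ consists of the maximal bars
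together with the bars of the zigzag in Proposition~\ref{prop:graph}.

A bar of a feasible sequence $u$ is \emph{spanning} if its closure is the whole
time range of $u$. By restriction, if $(u,I)$ is a labelled bar, then $I$ is a
spanning bar of $u$.

\begin{proposition}\label{prop:red}
If $I$ is a bar of $u$, then every feasible sequence through $u$ has a bar
containing $I$. In particular, a redundant bar is contained in a bar of each
filtration that makes it redundant.
\end{proposition}
\begin{proof}
By restriction, $I=J\cap[a,b]$ for a bar $J$ of the longer sequence.
\end{proof}

We say that a spanning bar $I$ of $u$ \emph{grows} in a feasible sequence $v$ if
$v$ passes through $u$ and has a bar that properly contains $I$. By
Proposition~\ref{prop:red}, it then grows in every feasible sequence through
$v$.

\begin{proposition}\label{prop:test}
For a spanning bar $I$ of a feasible sequence $u$, the following are equivalent:
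\begin{enumerate}
\item[(i)] $(u,I)$ is a maximal bar;
\item[(ii)] $I$ grows in no feasible sequence;
\item[(iii)] $I$ grows neither in $u$ nor in any extension of $u$ by one term,
on either side.
\end{enumerate}
\end{proposition}
\begin{proof}
If $I$ grows somewhere, then it grows in a maximal sequence. The larger bar,
with its label, lies strictly above $(u,I)$, so (i) fails. If $I$ grows nowhere,
then by Proposition~\ref{prop:red} it is itself a bar of every maximal sequence
through $u$. So $(u,I)$ is a labelled bar, and it is maximal because
$(u,I)<(v,J)$ would make $I$ grow in $v$. Thus (i) and (ii) are equivalent.

Clearly (ii) implies (iii). Conversely, let $u$ have time range $[a,b]$, and let
$J\supsetneq I$ be a bar of a sequence through $u$. As $J$ is an interval,
$J\setminus I$ has a point $t$ in $[a-1,b+1]$. Restrict the sequence to the
smallest time range containing $[a,b]$ and $t$. The result is $u$ or a one-term
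extension of $u$, and $I$ grows in it.
\end{proof}

\begin{algorithm2e}[ht]
\KwIn{The graph $\Gamma$, its index pairs, and a dimension $k$}
\KwOut{The set of maximal bars in dimension $k$}
$Q\gets$ the set of one-term sequences\;
\While{$Q\neq\emptyset$}{
  remove a sequence $u$ from $Q$\;
  output $(u,I)$ for each spanning bar $I$ of $u$ that satisfies
  Proposition~\ref{prop:test}(iii)\;
  \If{$u$ has one term or has a spanning bar}{
    add to $Q$ each feasible sequence obtained by appending a term to $u$\;
  }
}
\caption{\texttt{FindMaximalBars}}
\label{alg:bars}
\end{algorithm2e}

\begin{proposition}\label{prop:alg}
Algorithm~\ref{alg:bars} returns exactly the maximal bars. If there are $\beta$
of them and $|\cM_i|\le m$ for all $i$, it computes $O(nm^2+n^2m\beta)$ zigzag
barcodes.
\end{proposition}
\begin{proof}
If $u$ has a spanning bar, then by restriction so does each initial block of $u$
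with at least two terms. Hence $u$ enters $Q$, and correctness follows from
Proposition~\ref{prop:test}. By Proposition~\ref{prop:red}, such a $u$ is a
block of the label of some maximal bar, so there are at most $n^2\beta$ of them.
The algorithm examines only these sequences, the at most $nm$ one-term
sequences, and at most $2m$ extensions of each.
\end{proof}

It remains to treat \texttt{EliminateRedundancies} \cite[Algorithm~2]{DMS21},
which scans the maximal sequences in a fixed order. It discards a bar with label
$u$ if some other maximal sequence through $u$ has not yet lost a bar with label
$u$, and it keeps the bar otherwise. (Such a loss is what its \texttt{forbidden}
flag records.)

\begin{proposition}\label{prop:old}
If every maximal sequence through $u$ has a bar with label $u$, then
\textup{\texttt{EliminateRedundancies}} keeps these bars from the last such
sequence only. Otherwise it keeps no bar with label $u$. Consequently it returns
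every maximal bar. If $u$ has only one spanning bar, counted with multiplicity,
then any returned bar with label $u$ is maximal.
\end{proposition}
\begin{proof}
Until the last sequence through $u$ is scanned, it has lost nothing, so the
earlier ones lose all their bars with label $u$. The last one therefore keeps
its own exactly when each earlier one had such a bar to lose.

If $(u,I)$ is maximal, then $I$ is a bar of every maximal sequence through $u$
by Propositions~\ref{prop:red} and~\ref{prop:test}, so it is returned.
Conversely, suppose that $(u,I)$ is returned and that $I$ is the only spanning
bar of $u$. Every maximal sequence through $u$ has a bar with label $u$, which
must be $I$. A bar properly containing $I$ in the same sequence would restrict
to a second spanning bar of $u$. So $I$ does not grow, and $(u,I)$ is maximal.
\end{proof}

Spanning bars of $u$ all contain the midpoint of its time range. The extra
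hypothesis therefore holds whenever $\dim H_k\le1$ for every pair in the
filtrations. It cannot be omitted.

\begin{example}\label{ex:two}
Let $K=N=\{x,y\}$ consist of two vertices. Take $\cV_1=\cM_1=\{K\}$ and
$\cV_2=\cM_2=\{\{x\},\{y\}\}$, with index pair $(M,\emptyset)$ for each Morse
set $M$. (Disconnected multivectors are allowed in \cite{DMS21}. One may also
replace $\cV_1$ by $\cV_2$ and keep the same Morse sets.) The maximal sequences
are $(K,\{x\})$ and $(K,\{y\})$, and each has the $0$-dimensional bars $[1,2]$
and $[1,1]$. By Proposition~\ref{prop:old}, \texttt{EliminateRedundancies} keeps
a copy of $[1,1]$. This bar is not maximal: it lies below the bar $[1,2]$ of the
other filtration, which agrees with its own at time $1$.
\end{example}

Alternating these two fields for $n\ge2$ steps gives $2^{\lfloor n/2\rfloor}$
Conley-Morse filtrations. Every bar records a run of times at which one vertex
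is present, so there are only two maximal bars, one for each vertex.
Algorithm~\ref{alg:bars} finds them with $O(n^2)$ barcode computations.

\section{Choosing Index Pairs}

Larger index pairs overlap more, which can keep noise from cutting a bar. The
last part of Theorem~\ref{thm:main} says when a pair may be enlarged.

\begin{proposition}\label{prop:thick}
Let $(P,E)$ be an index pair in $N$ for $S$, and let $A\subseteq N$ be a union
of multivectors with $\mo(A)\subseteq P$. Then $(P\cup A,E)$ is an index pair in
$N$ for $S':=\inv((P\cup A)\setminus E)$. If $\cM$ is a Morse decomposition of
$\inv(N)$ and every member of $\cM$ that meets $A$ lies in $S$, then $S'=S$.
\end{proposition}
\begin{proof}
We have $F(A)=\cl(A)\subseteq P\cup A\subseteq N$. Hence $P\cup A$ is trapping
and $F((P\cup A)\setminus E)\subseteq N$, so Lemma~\ref{lem:trap} gives the
first claim.

Clearly $S\subseteq S'$. Let $\rho$ be an essential solution in
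$(P\cup A)\setminus E$, and pick $\sigma\in\alpha(\rho)$. Then $\sigma$ belongs
to some $M\in\cM$. If $\sigma\in A$, then $M\subseteq S\subseteq P$, so
$\sigma\in P$ in every case. Since $\rho$ visits $\sigma$ at arbitrarily early
times and $P$ is trapping, all of $\rho$ lies in $P\setminus E$, and hence in
$S$.
\end{proof}

The version in \cite{DMS21} also assumes that $A\cap E=\emptyset$ and that $\cM$
is minimal. Neither assumption is needed. This completes the proof of
Theorem~\ref{thm:main}.

\section{Conclusion}

The barcode of \cite{DMS21} rests on two elementary facts: paths in $N$ cannot
leave a trapping set, and bars restrict to bars. The order used to remove
redundancy compares intervals rather than homology classes, so it forgets
multiplicities and can let a long bar hide an unrelated short one along the same
sequence. It would be useful to have a finer order that still admits a one-step
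test like Proposition~\ref{prop:test}.

\end{document}
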